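\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\Large Accessing the pion distribution amplitude\\[1mm]
without quark--hadron duality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Using analyticity and unitarity, we derive a sum rule that expresses the $\gamma^*\gamma\to\pi^0$ form factor through finitely many derivatives of the doubly virtual form factor at equal virtualities. Its remainder is bounded by the $e^+e^-$ annihilation cross section and one moment of the pion structure function, and we find the best possible bound of this kind. Neither quark--hadron duality nor a truncation of the Gegenbauer series is needed. At $Q^2=4$~GeV$^2$ the twist-2 part contains only $a_2$ and $a_4$, to all orders in $\alpha_s$. With a conservative estimate of the structure function, the remainder is at most 15\% of the measured form factor there and 8\% at 16~GeV$^2$. The previously known unitarity bound is one-sided and lies an order of magnitude above the data. From the CLEO and BaBar data we obtain $a_2+0.20\,a_4=0.06\pm0.085\pm0.18$ at $\mu=2$~GeV, where the last figure is a worst-case bound.
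\end{abstract}

\section{Introduction}

The $\gamma^*\gamma\to\pi^0$ transition is the main experimental source of information on the pion distribution amplitude ($\pi$DA). Since one photon is real, the operator product expansion (OPE) has to be supplemented by a description of long-distance effects. The standard tool is the light-cone sum rule (LCSR) of Khodjamirian~\cite{Kho}, extended to NLO by Schmedding and Yakovlev~\cite{SY}. With it, Bakulev, Mikhailov and Stefanis (BMS)~\cite{BMS} extracted the Gegenbauer coefficients $a_2$ and $a_4$ from the CLEO data~\cite{CLEO}. They excluded the asymptotic and the Chernyak--Zhitnitsky (CZ) amplitudes at $3\sigma$ and $4\sigma$.

This result rests on two assumptions. The spectral density in the channel of the real photon is taken to be a $\rho,\omega$ peak plus a continuum given by local duality, and $a_6,a_8,\dots$ are set to zero. Later work has added twist-6 terms and more harmonics~\cite{ABOP,MPS}, two-loop coefficients for a real~\cite{NNLO} and a virtual photon~\cite{Shi,Chen}, and three-loop coefficients~\cite{N3a,N3b}. Yet even the three-loop prediction of~\cite{N3a} takes its soft contribution from the LCSR, whose model error is estimated but not bounded. To our knowledge, the only model-independent constraint at large $Q^2$ is the bound of Terazawa and West~\cite{TW}. It is an upper limit, it requires an unsubtracted dispersion relation, and it lies an order of magnitude above the data~\cite{RAB}.

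Here we remove both assumptions. We apply the Terazawa--West inequality only to the small part of the dispersion integral that the local OPE cannot reproduce. This gives a two-sided sum rule, Eq.~(\ref{main}), which also holds in the presence of subtractions. Its optimal form is Eq.~(\ref{opt}), its explicit form at 4~GeV$^2$ is Eq.~(\ref{six}), and the resulting constraint on the $\pi$DA is Eq.~(\ref{strip}).

The Hilbert-space technique comes from optimal approximation~\cite{GW} and from dispersive bounds on weak form factors~\cite{BMR}. Approximating a kernel by Euclidean ones is familiar in lattice QCD~\cite{HLT}, and a different way of avoiding duality was proposed for $B$ decays in~\cite{CMM}.

\section{What can be calculated at short distances?}

We expand the twist-2 $\pi$DA as
\begin{equation}
\varphi_\pi=\sum_{n=0,2,\dots}a_n\varphi_n ,\qquad
\varphi_n=6x\bar x\,C_n^{3/2}(\xi),\qquad a_0=1 ,
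\end{equation}
with $\bar x=1-x$ and $\xi=2x-1$. The form factor is defined by
\begin{equation}
i\!\int\! d^4z\,e^{iq_2z}\langle0|T j_\mu(z)j_\nu(0)|\pi^0(p)\rangle
=\varepsilon_{\mu\nu\alpha\beta}\,q_1^\alpha q_2^\beta\,F(Q^2,q^2),
\end{equation}
where $q_2=p+q_1$, $q_1^2=-Q^2$, $q_2^2=-q^2$, and the phase is chosen so that $F>0$. At fixed $Q^2$ we put
\begin{equation}
\Phi(y)=\frac{Q^2F\big(Q^2,(1-y)Q^2\big)}{\sqrt2f_\pi}=\sum_{j\ge0}M_jy^j,
\qquad f_\pi=130.5~\text{MeV}.
\end{equation}
Experiment measures $G(Q^2)\equiv\Phi(1)$. The $M_j$ are derivatives at $q^2=Q^2$, where both photons are hard.

For a polynomial $P=\sum p_jx^j$ we write $M[P]=\sum p_jM_j$, and we set $\mu_j=3M[\xi^j]$. Let $\omega=(Q^2-q^2)/(Q^2+q^2)$ and $\bar Q^2=(Q^2+q^2)/2$. The identity $(1-y/2)/(1-xy)=1/(1-\omega\xi)$ then gives
\begin{equation}\label{gen}
\frac{3\bar Q^2F}{\sqrt2f_\pi}=\sum_j\mu_j\,\omega^j ,\qquad
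\bar Q^2=\frac{Q^2}{1+\omega}.
\end{equation}

These coefficients are governed by the local OPE. A twist-2 operator with $n$ derivatives contains only $a_0,\dots,a_n$. One of its indices is absorbed by the $\varepsilon$ tensor. The other $n$ are contracted with $\bar q=(q_1+q_2)/2$ and produce $(p\bar q/\bar Q^2)^n\propto\omega^n$. Hence, as observed in~\cite{DKV,MMP}, \emph{the twist-2 part of $M_j$ contains only the $a_n$ with $n\le j$, to all orders in $\alpha_s$.} Our task is to obtain $G$ from a few $M_j$ with a controlled error.

\section{Unitarity in the vector channel}

We assume isospin symmetry and split the current as $j=j^{(1)}+j^{(0)}$. By $G$ parity, one photon is isovector and the other isoscalar. Thus $F=F^{(1)}+F^{(0)}$, where $I=0,1$ is the isospin of the photon $q_2$, and $\Phi$ and $M_j$ split accordingly. We define
\begin{equation}
x=\frac{Q^2}{Q^2+s},\qquad
\sigma_I(x)=\frac{Q^2+s}{\sqrt2f_\pi}\,\rho_I(s),\qquad
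\rho_I=\frac1\pi\,\mathrm{Im}\,F^{(I)}(Q^2,-s).
\end{equation}
The thresholds $s_I^{\rm th}=4m_\pi^2$ for $I=1$ and $9m_\pi^2$ for $I=0$ correspond to points $x_I<1$.

The only analyticity property we need is a dispersion relation in $q^2$ with at most $m$ subtractions. The LCSR assumes that there are none. Subtracting at $q^2=Q^2$, we have
\begin{equation}\label{disp}
\Phi_I(y)=\sum_{j<m}M^I_jy^j+y^m\!\int_0^{x_I}\frac{x^m\sigma_I(x)}{1-xy}\,dx ,
\end{equation}
so that $M_j^I=\int x^j\sigma_I\,dx$ for $j\ge m$.

Next we derive the Terazawa--West inequality, channel by channel. Take $q_2^2=s$, go to the rest frame of $q_2$, and direct the pion along the $z$ axis. The operator $\mathcal P=(2\pi)^4\delta^4(\hat P-q_2)$ is non-negative, and
\begin{align}
\langle0|j_x^{(I)}\mathcal P j_x^{(I)}|0\rangle&=\frac{sR_I(s)}{6\pi},\nonumber\\
\langle\pi|j_y^{(1-I)}\mathcal P j_y^{(1-I)}|\pi\rangle&=\frac{4\pi\lambda}{(Q^2+s)^2}\,W_I(x),\\
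\big|\langle0|j_x^{(I)}\mathcal P j_y^{(1-I)}|\pi\rangle\big|&=\pi\sqrt\lambda\,|\rho_I(s)| .\nonumber
\end{align}
Here $\lambda=(s+Q^2-m_\pi^2)^2+4m_\pi^2Q^2$, and $R_I$ is the isospin-$I$ part of the ratio $R$ in $e^+e^-$ annihilation. The second line defines $W_I\ge0$. Up to terms of order $m_\pi^2/Q^2$, $x$ is the Bjorken variable and $W_I$ is the pion structure function $F_1$ of the current $j^{(1-I)}$. The third line is $2\pi|\rho_I|$ times $|\varepsilon_{xy\alpha\beta}q_1^\alpha q_2^\beta|=\sqrt\lambda/2$.

The Schwarz inequality for these three matrix elements reads
\begin{equation}\label{cs}
\sigma_I(x)^2\le\frac{s\,R_I(s)\,W_I(x)}{3\pi^2f_\pi^2}.
\end{equation}

\section{$\gamma^*\gamma\to\pi$: How to reach the real photon?}

The real photon corresponds to the weight $1/\bar x$ in the dispersion integral. We approximate this weight by a polynomial. Fix $N\ge m$ and $0\le k<2m$. Let $D(x)$ be \emph{any} real polynomial of degree at most $N$ that is divisible by $x^m$ and has $D(1)=1$. Then $P=(1-D)/\bar x$ has degree below $N$, and
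\begin{equation}\label{main}
\boxed{\;\big|G(Q^2)-M[P]\big|\le\frac{Q}{\sqrt3\,\pi f_\pi}\sum_{I=0,1}\sqrt{A_IB_I}\;}
\end{equation}
with
\begin{equation}
A_I=\int\frac{ds}{s}\,R_I(s)\,\frac{D(x)^2}{x^k},\qquad
B_I=\int_0^1 x^k\,W_I(x)\,dx .
\end{equation}

To prove this, we work in one channel and drop the index $I$. Since $x^m$ divides $D$, we have $p_j=1$ for $j<m$. The subtraction constants in (\ref{disp}) therefore cancel, and
\begin{equation}\label{rem}
\Phi(1)-M[P]=\int\sigma\Big(\frac{x^m}{\bar x}-\sum_{j\ge m}p_jx^j\Big)dx
=\int\frac{\sigma D}{\bar x}\,dx .
\end{equation}
Introduce the scalar product $(f,g)=\int fg\,d\nu$ and the function $u$ by
\begin{equation}
d\nu=\frac{R\,dx}{x^{k+1}\bar x}=\frac{R\,ds}{s\,x^k},\qquad u=\frac{x^{k+1}\sigma}{R}.
\end{equation}
The remainder (\ref{rem}) equals $(u,D)$. The norm $\|D\|^2=A$ is finite because $2m>k$. Inserting $s=Q^2\bar x/x$ in (\ref{cs}), we find
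\begin{equation}
\|u\|^2=\int\frac{x^{k+1}\sigma^2}{R\,\bar x}\,dx\le\frac{Q^2B}{3\pi^2f_\pi^2}\equiv b^2 .
\end{equation}
Hence $|(u,D)|\le b\sqrt A$, and adding the two channels gives (\ref{main}).

The same construction yields the best possible bound. Let $\mathcal E$ be the span of $E_j=\bar x\,x^j$ with $m\le j<N$, and let $H_{jl}=(E_j,E_l)$. The admissible polynomials $D$ form the set $x^m+\mathcal E$. Let $D_*$ be the one orthogonal to $\mathcal E$, and put $P_*=(1-D_*)/\bar x$. Then, in each channel,
\begin{equation}\label{opt}
\big|\Phi(1)-M[P_*]\big|^2\le\|D_*\|^2\Big(b^2-\sum_{j,l=m}^{N-1}M_j(H^{-1})_{jl}M_l\Big).
\end{equation}
Indeed, $(u,E_j)=M_j$, so the projection $u_\parallel$ of $u$ on $\mathcal E$ is known and has squared norm $MH^{-1}M$. Since $(u,D_*)=(u-u_\parallel,D_*)$ and $\|u-u_\parallel\|^2\le b^2-\|u_\parallel\|^2$, Eq.~(\ref{opt}) follows.

Conversely, take $u=u_\parallel+\tau D_*$ with $\|u\|\le b$, and define $\sigma=uR/x^{k+1}$ and $W=3\pi^2f_\pi^2\sigma^2/(sR)$. This pair has the prescribed $M_j$, obeys (\ref{cs}), and has $\int x^kW\,dx\le B$. As $\tau$ varies, $\Phi(1)$ sweeps the whole interval (\ref{opt}). No smaller interval can therefore be deduced from (\ref{disp}), (\ref{cs}), $R$, $B$ and $M_0,\dots,M_{N-1}$.

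The error falls geometrically with $N$. If $R>0$ almost everywhere above threshold, then
\begin{equation}\label{rate}
\lim_{N\to\infty}\|D_*\|^{1/N}=\exp\Big[-2\,\mathrm{arsinh}\big(\sqrt{s^{\rm th}}/Q\big)\Big].
\end{equation}
To see this, let $\pi_n$ be the orthonormal polynomials of $x^{2m}d\nu$ on $[0,x_I]$. Because $D_*$ has the least norm among admissible polynomials, $\|D_*\|^{-2}=\sum_{n\le N-m}\pi_n(1)^2$. A finite measure on an interval whose density is positive almost everywhere is regular, by the Erd\H os--Tur\'an criterion. For such a measure $|\pi_n(1)|^{1/n}\to z+\sqrt{z^2-1}$ with $z=2/x_I-1$~\cite{ST}. Since $z=\cosh[2\,\mathrm{arsinh}(\sqrt{s^{\rm th}}/Q)]$, we obtain (\ref{rate}). In practice $N$ is limited by the power corrections to $M_j$, which grow with $j$.

\section{The remainder from $e^+e^-$ data}

One choice of weights covers all $Q^2=4\kappa$~GeV$^2$ with $\kappa=1,2,\dots$. Measuring $s$ in GeV$^2$, we take
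\begin{equation}\label{D}
D=x^{6\kappa}\Big(1-\frac{7s}{4}\Big)\Big(1-\frac{5s}{12}\Big)\Big(1-\frac{s}{12}\Big),
\qquad k=3\kappa .
\end{equation}
Since $xs=Q^2\bar x$, this is a polynomial in $x$ with $N=6\kappa$ and $m=6\kappa-3$. Its first zero lies at the $\rho$ peak. We have $(1+s/4\kappa)^\kappa\ge1+s/4$, so for every $\kappa$
\begin{equation}
\frac{D^2}{x^k}\le w(s)\equiv\frac{(1-7s/4)^2(1-5s/12)^2(1-s/12)^2}{(1+s/4)^9}.
\end{equation}

From here on we use the OZI rule, as the LCSR does, and keep only the $u$ and $d$ currents. For $R_I$ we adopt the envelopes $\bar R_I$ of Table~1. They are not fits: they are simple functions chosen to lie above the measured non-strange cross sections~\cite{Rdata}. They give $A_1\le0.182$ and $A_0\le0.0112$.

\begin{table}[ht]
\centering
\begin{tabular}{ccc|ccc}
$s$ & $\bar R_1$ & $\int\bar R_1w\,ds/s$ & $s$ & $\bar R_0$ & $\int\bar R_0w\,ds/s$\\ \hline
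0.078--0.3 & $9s^2$ & 0.086 & 0.17--0.5 & $0.1s^2$ & 0.0008\\
0.3--0.6 & $100s^4$ & 0.032 & 0.5--0.58, 0.64--0.7 & 1 & 0.0005\\
0.6--1 & $s^{-5}$ & 0.015 & 0.58--0.64 & $\omega$ peak & 0.0010\\
1--1.5 & 1 & 0.009 & 0.7--2 & 0.25 & 0.0042\\
1.5--4 & 2.2 & 0.013 & 2--4 & 0.5 & 0.0016\\
$>4$ & 1.9 & 0.027 & $>4$ & 0.22 & 0.0031
\end{tabular}
\caption{Contributions to $A_1$ and $A_0$, rounded up. On the $\omega$ peak we use $\int R_0\,ds/s\le0.5$ and $w\le0.0019$.}
\end{table}

In the parton model $36W_1=4W_0=u(x)+\bar u(x)$, the $u$-flavour density of the $\pi^0$. We therefore define $V_k=\max(36B_1,4B_0)$, and (\ref{main}) becomes
\begin{equation}\label{unif}
\big|G(Q^2)-M[P]\big|\le0.35\,\sqrt{\kappa\,V_{3\kappa}(Q^2)} .
\end{equation}

The moments $V_k$ have not been measured directly, so we estimate them. Lattice QCD at $m_\pi=411$~MeV gives $\langle x^3\rangle/\langle x\rangle=0.275(23)$ at 2~GeV and a shape close to $x^{-1/2}\bar x$, in agreement with global fits~\cite{Fra}. With $\langle x\rangle\approx0.25$ and the NLO coefficient 1.12, we get $V_3(4)\approx0.077$. For $V_{12}(16)$ we multiply $\langle x^3\rangle$ by the shape factor 0.093, the evolution factor 0.66 and the NLO coefficient 1.43, which gives 0.006. To leave room for higher orders and higher twists, we adopt
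\begin{equation}\label{V}
V_3(4~\text{GeV}^2)\le0.12,\qquad V_{12}(16~\text{GeV}^2)\le0.012 .
\end{equation}
The remainder is then at most $0.121$ at 4~GeV$^2$ and $0.077$ at 16~GeV$^2$. Note that (\ref{V}) enters only the error, and only under a square root.

One may also keep the other part of the LCSR ansatz, namely sharp $\rho$ and $\omega$ poles and a gap up to 1.5~GeV$^2$, and give up duality alone. Place the poles at $s=0.60$ and $0.612$, with $\int R\,ds/s\le4.5$ and $0.5$. Then $A_1\le0.042$ and $A_0\le0.0058$, and the constant 0.35 in (\ref{unif}) drops to 0.21.

\section{Results from the moment sum rule vs CLEO, BaBar and Belle data}

For $\kappa=1$, Eq.~(\ref{D}) gives
\[
D=\tfrac19x^3(8x-7)(8x-5)(4x-1),\qquad
P=1+x+x^2+\tfrac19(44x^3-192x^4+256x^5).
\]
Rewriting $P$ in powers of $\xi$, we arrive at
\begin{equation}\label{six}
\left|G(4~\text{GeV}^2)-\frac{69\mu_0+70\mu_1+107\mu_2+150\mu_3+112\mu_4+32\mu_5}{108}\right|
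\le0.35\sqrt{V_3}.
\end{equation}
The OPE has not been used for the $\mu_j$ so far. When it is, Section~2 shows that $a_6,a_8,\dots$ drop out exactly.

We set $\mu=Q$, $a=\alpha_s(Q)/\pi$ and $L=\ln(\bar x/x)$. At NLO the twist-2 coefficients $\mu_j$ are the $\xi^j$ moments of $\sum_na_n(\varphi_n+a\varrho_n/3)$. This density serves only to generate Taylor coefficients and is never equated with the hadronic one. Equation~(30) of~\cite{ABOP} gives
\begin{align}
\varrho_0&=\Big(\frac{\pi^2}3-L^2-5\Big)\varphi_0,\\
\varrho_2&=\Big(\frac{\pi^2}3-L^2-\frac{25}6L-\frac{23}6\Big)\varphi_2+3\varphi_0
+\frac{25}6\big(36\bar x-324\bar x^2+660\bar x^3-375\bar x^4\big).\nonumber
\end{align}
With $S_l(p)=\sum_{i=1}^pi^{-l}$, the required averages over the weight $x^p\bar x^r$ are
\begin{align}
\langle L\rangle&=S_1(r)-S_1(p),\nonumber\\
\langle\pi^2/3-L^2\rangle&=S_2(p)+S_2(r)-[S_1(p)-S_1(r)]^2\equiv h(p,r).
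\end{align}

The coefficient $a_4$ first appears at order $\omega^4$, through the operator without total derivatives. Its Wilson coefficient is therefore the fifth moment of that of $g_1$~\cite{ZvN}, namely $1+523a/270$. By (\ref{gen}), its evolution from $Q$ to $\bar Q$ supplies the factor $1+\frac{91}{45}a\ln(1+\omega)$. Altogether,
\begin{align}
\mu_0&=1-a,\qquad \mu_1=0,\qquad
\mu_2=\frac15-\frac a3+\Big(\frac{12}{35}+\frac a7\Big)a_2,\qquad
\mu_3=\frac{10}{21}\,a\,a_2,\nonumber\\
\mu_4&=\frac3{35}-\frac{59a}{315}+\Big(\frac8{35}-\frac{52a}{945}\Big)a_2
+\frac8{77}\Big(1+\frac{523a}{270}\Big)a_4,\\
\mu_5&=\frac{10}{21}\,a\,a_2+\frac{104}{495}\,a\,a_4 .\nonumber
\end{align}
The terms through $\omega^2$, and all the $a_0$ terms, agree with Eqs.~(16) and (9) of~\cite{DKV}. We obtain
\begin{equation}\label{nlo}
M[P]=\frac{25}{27}-1.163\,a+(0.577+0.887\,a)\,a_2+(0.108+0.271\,a)\,a_4 .
\end{equation}
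For $\alpha_s(2~\text{GeV})=0.30$ this equals $0.815+0.661a_2+0.134a_4$. We add three corrections.

\emph{Two loops.} For four flavours and $\mu=\bar Q$, the $a_0$ terms of (\ref{gen}) receive $-a^2(\frac{13}4+\frac{2791}{2160}\omega^2)$~\cite{Shi}. This contributes $-3.36a^2$ to $M[P]$. The running $a(\bar Q)=a+\frac{25}{12}a^2\ln(1+\omega)$ in the one-loop $a_0$ terms adds $-1.65a^2$. The sum is $-0.046$. We assign $\pm0.025$ to the remaining two-loop terms and to higher orders.

\emph{Twist 4.} The asymptotic twist-4 amplitude~\cite{Kho} adds
\[
-\frac{8\delta^2}{9Q^2}\,(1+\omega)\Big(1+\frac37\omega^2+\frac5{21}\omega^4+\dots\Big)
\]
to (\ref{gen}). It contributes $-0.583\,\delta^2/\text{GeV}^2=-0.093\pm0.023$ for $\delta^2(2~\text{GeV})=0.16\pm0.04$~GeV$^2$.

\emph{Twist 6.} The factorized estimate of~\cite{ABOP,MPS} is
\[
3\sigma=\frac{K}{Q^4}\,x\Big\{2\delta(\bar x)-[1/\bar x]_+-x+2x\ln(x\bar x)\Big\},
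\qquad K=\frac{32\pi\alpha_s\langle\bar qq\rangle^2}{9f_\pi^2}=0.066~\text{GeV}^4 .
\]
It contributes $52.0\,K/(3Q^4)=0.071$, to which we assign an error of 50\%.

The sum rule thus reads
\begin{equation}
G(4~\text{GeV}^2)=0.747+0.661\,a_2+0.134\,a_4\pm0.049_{\rm OPE}\pm0.121_{\rm bound}.
\end{equation}
At this point the CLEO pole fit~\cite{CLEO} gives $Q^2F=0.143$~GeV, and the BaBar power fit~\cite{BaBar} gives $0.145$~GeV. We use $0.145\pm0.005$~GeV, i.e.\ $G=0.786\pm0.027$, and find at $\mu=2$~GeV
\begin{equation}\label{strip}
\boxed{\;a_2+0.20\,a_4=0.06\pm0.085\pm0.18_{\rm bound}\;}
\end{equation}
\emph{for arbitrary values of all higher Gegenbauer coefficients.} The first error combines those of the data and the OPE in quadrature. The second is the half-width of a worst-case interval, and it shrinks to 0.11 if sharp poles and a gap are assumed.

The strip contains the BMS model ($a_2=0.149$, $a_4=-0.096$~\cite{MPS}), the lattice value $a_2=0.116$~\cite{RQCD} with small $a_4$, and the asymptotic amplitude. The CZ amplitude has $a_2=0.39$~\cite{ABOP}. It lies $1.7\sigma$ beyond the edge of the worst-case interval, or $2.6\sigma$ if sharp poles and a gap are assumed.

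The asymptotic amplitude is better tested at larger $Q^2$. We write (\ref{D}) as $D=\sum_{j=0}^3(-1)^je_jx^{N-j}\bar x^j$ with $e_j=(1,\,9\kappa,\,131\kappa^2/9,\,35\kappa^3/9)$. Integrating $\varphi_0$ and $\varrho_0$ gives
\begin{equation}
M[P]=1-\frac{5a}3-2\sum_{j=0}^3(-1)^je_j\,\frac{(N+1-j)!\,j!}{(N+2)!}
\Big\{1+\frac a3\big[h(N+1-j,j)-5\big]\Big\}.
\end{equation}
For $\kappa=1$ this reproduces the $a_0$ term of (\ref{nlo}). For $\kappa=4$ it equals $0.982-1.452a$, which is $0.876$ at $\alpha_s=0.23$. The twist-4 and twist-6 terms are $-0.025(6)$ and $+0.027(13)$, and we allow $\pm0.03$ for higher orders. Adding the full remainder $0.077$, we conclude that the asymptotic amplitude requires
\begin{equation}
G(16~\text{GeV}^2)\le0.955\pm0.033 .
\end{equation}
The BaBar fit~\cite{BaBar} gives $1.11\pm0.03$, which exceeds this limit by $3.4\sigma$. The Belle fit~\cite{Belle} gives $1.00\pm0.04$, which exceeds it by only $0.8\sigma$.

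\section{Conclusions}

The real-photon form factor can be tied to finitely many Gegenbauer coefficients with a bounded error. Equations~(\ref{main}), (\ref{opt}) and (\ref{rate}) follow from a dispersion relation, unitarity and isospin symmetry. They replace the duality ansatz and the truncation of the conformal expansion by an optimal inequality. They also turn the one-sided Terazawa--West limit into an interval whose half-width is 8--15\% of the measured form factor.

The numerical constraints need further input: the OZI rule, the envelopes of Table~1, the limits (\ref{V}), and the usual estimates of OPE corrections. They are wider than the error regions of LCSR fits, and they do not compete with the lattice determination of $a_2$. In particular, we do not recover the $3\sigma$ and $4\sigma$ exclusions of~\cite{BMS} from the CLEO data alone. Without duality, the CZ amplitude is disfavoured, and the asymptotic one is excluded by BaBar but not by Belle. The strip (\ref{strip}) does not bound the inverse moment $3(1+a_2+a_4+a_6+\dots)$, because it leaves $a_6$ free.

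The $\mu_j$, $A_I$ and $B_I$ are all determined by Euclidean correlation functions. Their direct calculation in lattice QCD would remove the remaining estimates.

\end{document}
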